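\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}{\coloneqq}
\newcommand{\mhat}{\widehat{m}}
\newcommand{\Risk}{\mathfrak{M}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Val}{\mathsf{V}}
\newcommand{\Spread}{\mathsf{P}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\dgc}{\textsf{DGC}}

\begin{document}

\begin{center}
{\Large\bfseries The minimax KL error of few-step diffusion sampling:\\[2pt]
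A sharp converse for denoising growth complexity}

\vspace*{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
How accurate can a diffusion sampler be if it evaluates a learned
score only $N$ times? The Euler scheme has KL error of order $1/N$,
with a coefficient governed by the denoising growth complexity (\dgc)
of the data, and many samplers have been designed to do better. We
determine the minimax KL error over \emph{all} samplers, including the
leading constant, for budgets up to roughly $N=d^{1/3}$ in dimension
$d$. For targets whose denoising error curve is close to any prescribed
curve, the minimax error is the cost of an Euler scheme with optimized
stepsizes and noise variances. The converse allows arbitrary
computation and massively parallel queries, and for fixed $N$ it holds
with exponentially small $L^2$ score error. As $N$ grows, the minimax
error is asymptotic to $\Spread^\circ/(2N)$, where $\Spread^\circ$ is
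the \dgc\ spread with its Gaussian part removed. Over all targets with
bounded second moment, it is asymptotic to $dL^2/(16N)$, where $L$ is
the range of log signal-to-noise ratios. The latter value is attained
by a data-independent sampler whose variance is the logarithmic mean of
the two classical DDPM variances. The proof realizes any error curve by
a random tree code, and uses a likelihood-ratio martingale to show that
skipping levels of the tree costs as much as an Euler step across them.
\end{abstract}

\section{Introduction}

A diffusion sampler turns noise into data by calling a learned denoiser
at a sequence of noise levels~\cite{HJA20}. Each call evaluates a large
network, so in practice the number of calls $N$ is tiny compared with
the dimension $d$. For the Euler scheme, the effect of a limited budget
is well understood. Its Kullback--Leibler (KL) error is at most of
order $d/N$, up to logarithmic factors~\cite{BDDD24}.
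Wainwright~\cite{Wai26} replaced the dimension by a measure of data
geometry, the \emph{denoising growth complexity} (\dgc), which is
computed from the mean-squared denoising error along the heat path. He
also showed how to choose stepsizes from it.

These are guarantees for one algorithm, and that algorithm is the
simplest available. Higher-order solvers~\cite{Lu22}, moment
matching~\cite{RP25}, rejection sampling~\cite{CCDR26} and parallel
speculation~\cite{HDSA25} all improve on it in suitable regimes. It is
therefore unclear whether the \dgc\ describes the sampling problem or
only the Euler scheme. This leads to two questions.
\begin{center}\begin{minipage}{0.95\textwidth}
{\bf Q1:} Given the denoising error curve of the data, what is the
smallest KL error that any sampler can guarantee with $N$ calls?

\smallskip
{\bf Q2:} Given only a bound on the second moment, what is this
smallest error, and which sampler attains it?
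\end{minipage}\end{center}
We answer both questions, with sharp constants, when $N$ is at most
roughly $d^{1/3}$. We work in the standard model in which the learned
denoiser is accurate in mean square.

\subsection{Our contributions}

Our main result (Theorem~\ref{ThmMain}) concerns an arbitrary denoising
error curve $g$. We associate with it an explicit number $\Val_N(g)$,
the cost of the best $N$-call Euler scheme with tuned noise variances.
We show that $\Val_N(g)$ is the minimax KL error over targets whose
curves are close to $g$, up to lower-order terms. The minimum ranges
over all randomized adaptive algorithms, and these may submit a very
large batch of queries in each of their $N$ rounds. In this regime,
then, no higher-order, multistep, rejection-based or parallel method
improves on the Euler guarantee, even by a constant factor.

Corollary~\ref{CorDGC} gives the \dgc\ an operational meaning. As $N$
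grows, the minimax error is asymptotic to $\Spread^\circ/(2N)$, where
$\Spread^\circ$ is the \dgc\ spread of~\cite{Wai26} after subtracting a
Gaussian term from the \dgc\ density. This term is negligible when the
ambient dimension is large compared with the total signal-to-noise
ratio, and the limit is then determined by the \dgc\ spread itself.

Theorem~\ref{ThmWorst} answers Q2. If $\E\|Z\|_2^2\le d\sigma^2$ and
sampling stops at noise variance $\delta$, then the minimax error is
\[
(1+o(1))\,\frac{d\,\log^2(1+\sigma^2/\delta)}{16\,N}.
\]
The optimal sampler is explicit and needs no tuning on data. The least
favorable targets have half the denoising error of a Gaussian at every
noise level.

\subsection{Related work}

Reeves and Pfister~\cite{RP25} identified the path KL error of the
Euler scheme as half the area between the error curve and a staircase;
see also~\cite{ABZ26}. They derived the worst-case bound
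$(1+o(1))\,dL^2/(2N)$, where $L$ is the log signal-to-noise range.
Optimal scalar variances are due to Bao et al.~\cite{BLZZ22}, and grid
optimization by dynamic programming to Watson et al.~\cite{WHNC21}. The
upper bound in Theorem~\ref{ThmMain} combines these known ideas, and
our contribution there is the matching converse. Analogous area
formulas hold for masked diffusion~\cite{CCL25,LZ25}; the first of
these papers also uses codes to prove lower bounds.

Guarantees that decay faster than $1/N$ do not conflict with our
results. Those in~\cite{RP25} have dimension-dependent constants, and
the high-accuracy samplers of~\cite{CCDR26,GCS26} need, absent further
smoothness, a budget at least proportional to an effective dimension.
The lower bound of Jiao et al.~\cite{JZL25} is specific to the DDPM
algorithm.

The closest work concerns lower bounds for arbitrary algorithms. Xun
and Price~\cite{XP26} used a random codebook of unknown rate to show
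that $\widetilde\Omega(\sqrt d)$ queries are needed for constant total
variation error; see also~\cite{CW26}. Kou and Wang~\cite{KW26} showed
that $\widetilde\Omega(d^{1/3})$ parallel rounds are needed for
near-isotropic mixtures, by exposing codebooks one at a time as
in~\cite{KUW88,AGR24}. We take two ideas from these papers: an oracle
that is silent unless the query passes a likelihood test, and the
comparison with a run that uses only the exposed codebooks. Their
theorems give budgets below which sampling fails. They do not determine
how large the error is below those budgets, or how it depends on the
data. For this purpose we must follow the exponentially rare events in
which a sampler skips ahead, and compute their exponents exactly.

Our hard targets are tree versions of Gaussian superposition codes,
whose limiting error curves were studied in~\cite{MGS10,BS13}. Their
analysis uses standard random coding and soft covering
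arguments~\cite{HV93,Hay06}, which we prove in the form needed here.

\section{Exact characterization via the denoising error curve}
\label{SecMain}

Let $Z\sim\pi$ be a random vector in $\R^d$ with finite second moment.
Given $\delta>0$, the goal is to sample from
$P_\delta\defn\pi*\Nor(0,\delta I)$. We use the precision
parameterization
\[
Y_\lam\defn\lam Z+B_\lam,\qquad
m_\lam(y)\defn\E[Z\mid Y_\lam=y],\qquad
g_\pi(\lam)\defn\E\|Z-m_\lam(Y_\lam)\|_2^2,
\]
where $B$ is an independent Brownian motion. With
$\Lambda\defn1/\delta$, we have $\delta Y_\Lambda\sim P_\delta$. The
score at heat time $t=1/\lam$ is $x\mapsto(m_\lam(\lam x)-x)/t$, so
score queries and denoiser queries are equivalent. Throughout, $C$
denotes a sufficiently large universal constant whose value may change
from line to line.

An \emph{oracle} is a fixed measurable map
$(\lam,y)\mapsto\mhat_\lam(y)$ on $[0,\infty)\times\R^d$. For
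$\zeta\in(0,1]$, we call it \emph{$\zeta$-accurate} if
\begin{align}
\label{EqnAccurate}
\E\|\mhat_\lam(Y_\lam)-m_\lam(Y_\lam)\|_2^2\le\delta\zeta
\qquad\mbox{for every $\lam\ge0$.}
\end{align}
In particular, the mean-squared score error is then at most $\zeta/t$
at each heat time $t\ge\delta$.

An \emph{$(N,M)$-sampler} works in $N$ rounds. In each round it submits
at most $M$ queries $(\lam,y)$, which are arbitrary measurable
functions of a random seed and all earlier answers. It then outputs a
point of $\R^d$, whose law we denote by $Q$. Sequential samplers have
$M=1$. For a class $\Class$ of targets, the \emph{minimax error} is
\[
\Risk_{N,M}(\Class,\zeta)\defn
\inf_{\text{$(N,M)$-samplers}}\;\sup_{\pi\in\Class}\;
\sup_{\text{$\zeta$-accurate }\mhat}\;\KL(P_\delta\,\|\,Q).
\]
The sampler knows $\Class$, $\delta$ and $\zeta$.

\subsection{The Euler scheme with tuned variances}

Fix a grid $0=\lam_0\le\lam_1\le\cdots\le\lam_{N+1}=\Lambda$, with
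steps $\Delta_j\defn\lam_{j+1}-\lam_j$, and variance factors
$\theta_j\ge1$. Starting from $\widehat Y_0=0$, run
\begin{align}
\label{EqnEuler}
\widehat Y_{j+1}=\widehat Y_j+\Delta_j\,\mhat_{\lam_j}(\widehat Y_j)
+\sqrt{\Delta_j\theta_j}\;W_j,\qquad W_j\sim\Nor(0,I),
\qquad j=0,\ldots,N,
\end{align}
and output $\delta\widehat Y_{N+1}$. In step $j=0$ we replace the
denoiser by zero, so that the scheme makes $N$ queries. The choice
$\theta_j\equiv1$ is the SI-Euler scheme of~\cite{Wai26}, started from
infinite heat time. The next bound follows the calculation
in~\cite{RP25}.

\begin{lemma}
\label{LemEuler}
Let $e_0\defn\E\|Z\|_2^2$ and $e_j\defn g_\pi(\lam_j)$ for $j\ge1$.
With any $\zeta$-accurate oracle, the scheme~\eqref{EqnEuler} satisfies
\[
\KL(P_\delta\|Q)\le\frac d2\sum_{j=0}^N
\Big\{\log\theta_j-1+\frac{1+\Delta_je_j/d}{\theta_j}\Big\}
-\frac12\int_0^\Lambda g_\pi(\lam)\,d\lam+\frac\zeta2 .
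\]
\end{lemma}
\begin{proof}
The process $Y$ is Markov. By data processing and the chain rule, the
error is at most the sum of the expected KL divergences between the
true transitions and those in~\eqref{EqnEuler}. Consider a step with
$\Delta_j>0$. Its true increment is $\Delta_jZ+\sqrt{\Delta_j}W$, so
the cross-entropy is at most
\[
\frac d2\log(2\pi\Delta_j\theta_j)
+\frac{d+\Delta_j(e_j+\delta\zeta)}{2\theta_j}.
\]
By the I--MMSE identity~\cite{GSV05}, the conditional entropy of the
increment is
$\frac d2\log(2\pi e\Delta_j)+\frac12\int_{\lam_j}^{\lam_{j+1}}g_\pi$.
Subtract, sum over $j$, and use $\sum_j\Delta_j\delta=1$.
\end{proof}

The best factor is $\theta_j=1+\Delta_je_j/d$. Accordingly, for a curve
$g$ we define
\begin{align}
\label{EqnValue}
\Gamma(a,b)\defn\frac d2\log\Big(1+\frac{(b-a)\,g(a)}d\Big)
-\frac12\int_a^bg(\lam)\,d\lam,\qquad
\Val_N(g)\defn\min_{0=\lam_0\le\cdots\le\lam_{N+1}=\Lambda}\;
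\sum_{j=0}^N\Gamma(\lam_j,\lam_{j+1}).
\end{align}

\paragraph{Admissible curves:}
The Gaussian law $\Nor(0,vI)$ has error curve
$\gamma_\lam(v)\defn d\,v/(1+\lam v)$. We call
$g:[0,\Lambda]\to(0,\infty)$ \emph{admissible} if
$g(\lam)=\gamma_\lam(v(\lam))$ for a continuous non-increasing function
$v>0$, which we call its \emph{effective variance}. The curve of every
non-constant $Z$ is admissible. Indeed,
$-g_\pi'=\E\tr\big[\operatorname{cov}(Z\mid Y_\lam)^2\big]\ge g_\pi^2/d$,
so that $1/v=d/g_\pi-\lam$ is non-decreasing; this is the
single-crossing property~\cite{GWSV11}. For an admissible curve, direct
integration gives
\begin{align}
\label{EqnGammaInt}
\Gamma(a,b)=\frac12\int_a^b\big\{\gamma_\lam(v(a))-g(\lam)\big\}\,d\lam .
\end{align}
Thus $\Gamma$ is half the area between $g$ and the Gaussian curve that
meets it at $a$. Since $\Gamma(a,b)\le\frac12(b-a)(g(a)-g(b))$, a
uniform grid shows that
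\begin{align}
\label{EqnTrivial}
0\le\Val_N(g)\le\frac{\Lambda g(0)}{2(N+1)}.
\end{align}

\subsection{Main guarantee}

Extend $g$ by constants to the left of $0$ and to the right of
$\Lambda$. For $\eps\in(0,1)$, let $\Class(g,\eps)$ be the class of
targets with $\E\|Z\|_2^2\le(1+\eps)g(0)$ and
\begin{align}
\label{EqnClass}
g(\lam+\eps\Lambda)-\eps g(0)\;\le\;g_\pi(\lam)\;\le\;
g(\lam-\eps\Lambda)+\eps g(0)\qquad\mbox{for all $\lam\in(0,\Lambda]$.}
\end{align}
In words, the curve of $\pi$ is within L\'evy distance $\eps$ of $g$
after normalizing both axes. The size of the problem is measured by the
total signal-to-noise ratio $n\defn\Lambda g(0)$. For data with fixed
variance per coordinate, $n$ is proportional to $d$.

\begin{theorem}[Minimax error for a given curve]
\label{ThmMain}
Let $g$ be any admissible curve with $n\ge2$, and suppose that
\begin{align}
\label{EqnCondition}
\eps^3n\ge C\,(1+n/d)^4\log(n/\zeta)\qquad\mbox{and}\qquad
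1\le M\le\exp(\eps^2n).
\end{align}
Then for every $N\ge0$,
\begin{align}
\label{EqnMain}
\Val_N(g)-C\eps n\;\le\;\Risk_{N,M}\big(\Class(g,\eps),\zeta\big)
\;\le\;\Val_N(g)+3\eps n .
\end{align}
The upper bound is achieved by a sequential scheme of the
form~\eqref{EqnEuler}.
\end{theorem}

\noindent The proof is in Section~\ref{SecProofMain}. We first explain
what the statement covers.

\paragraph{Range of the result:}
Suppose that $n/d$ is bounded and that $\Val_N(g)$ is of order $n/N$,
which is the case for every fixed non-Gaussian shape. The two sides
of~\eqref{EqnMain} then agree to first order when $\eps N\to0$. If $M$
and $1/\zeta$ are polynomial in $n$, this allows every
$N=o((n/\log n)^{1/3})$. If $N$ and $\eps$ are fixed, the score error
can be exponentially small and the batches exponentially large.

\paragraph{A strong converse:}
The proof gives more than a bound on KL divergence. It constructs a set
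carrying all but a fraction $\zeta/n$ of the mass of $P_\delta$, which
the sampler hits with probability at most $\exp(-\Val_N(g)+C\eps n)$.
So the Euler cost is also an exponent for the chance of producing a
typical sample.

\paragraph{What is not claimed:}
The lower bound uses an oracle that is uninformative on a set of very
small probability, as~\eqref{EqnAccurate} permits. It does not apply to
an exact or uniformly accurate denoiser, for which we do not know the
minimax error. We also do not determine the error for $N$ beyond the
range above. Finally, this is a minimax statement: smoothness or other
structure that the curve $g$ does not record can make a particular
target easier.

\subsection{Operational meaning of the \dgc}

Write $h(t)\defn g(1/t)$ for the error in heat time. The log-time \dgc\
density of~\cite{Wai26} is $\mathsf q(r)=h'(t)$ at $t=\delta e^r$, and
the \dgc\ spread of $[\delta,\infty)$ is
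$\Spread\defn\frac12\big(\int_0^\infty\sqrt{\mathsf q(r)}\,dr\big)^2$.
Define their non-Gaussian counterparts
\[
\mathsf q^\circ(r)\defn h'(t)-\frac{h(t)^2}{d\,t^2},\qquad
\Spread^\circ\defn\frac12\Big(\int_0^\infty\sqrt{\mathsf q^\circ(r)}\,dr\Big)^2
=\frac12\Big(\int_0^\Lambda\sqrt{-g'(\lam)-g(\lam)^2/d}\;d\lam\Big)^2.
\]
Admissibility says that $\mathsf q^\circ\ge0$, and $\mathsf q^\circ$
vanishes identically for isotropic Gaussians.

\begin{corollary}
\label{CorDGC}
Fix $\Lambda$ and a positive function $g_\star\in C^1[0,\Lambda]$ with
$\Lambda g_\star(0)=1$. Consider a sequence of problems in which
$g=ng_\star$ is admissible, $n\to\infty$ and
$n/d\to\kappa\in[0,\infty)$, and assume that
$-g_\star'-\kappa g_\star^2$ is not identically zero. If
condition~\eqref{EqnCondition} holds, $N\to\infty$ and $\eps N\to0$,
then
\[
\Risk_{N,M}\big(\Class(g,\eps),\zeta\big)
=(1+o(1))\,\frac{\Spread^\circ}{2N}.
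\]
When $\kappa=0$, the same holds with $\Spread$ in place of
$\Spread^\circ$.
\end{corollary}

\noindent The proof is in Appendix~\ref{AppDGC}. In the fine partition
limit, the schedules of~\cite{Wai26} have discretization error at most
$4\Spread/N$. For $\kappa=0$, this guarantee is therefore within a
factor of eight of the best that any algorithm can offer. For
$\kappa>0$, the only part of the \dgc\ density that an algorithm can
avoid paying for is the Gaussian term, and a scalar variance correction
already avoids it.

\section{The worst case over all targets}
\label{SecWorst}

We now assume only a moment bound. Let $\Class_2$ be the class of
targets with $\E\|Z\|_2^2\le d\sigma^2$, and put
$L\defn\log(1+\sigma^2/\delta)$.

\paragraph{The log-mean sampler:}
Draw one uniform variable $U\in[0,1]$. Set $r_0=0$, $r_{N+1}=L$ and
$r_j=(j-1+U)L/N$ for $1\le j\le N$. Run the scheme~\eqref{EqnEuler} with
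\begin{align}
\label{EqnLogMean}
\lam_j=\frac{e^{r_j}-1}{\sigma^2},\qquad
\theta_j=\frac{e^{x_j}-1}{x_j},\qquad\mbox{where $x_j\defn r_{j+1}-r_j$.}
\end{align}
For $\sigma=1$, the two variances proposed by Ho et al.~\cite{HJA20}
correspond to $\theta_j=1$ and $\theta_j=e^{x_j}$. Nichol and
Dhariwal~\cite{ND21} learn an interpolation between them. The
choice~\eqref{EqnLogMean} is their logarithmic mean.

\begin{theorem}[Minimax error under a second moment bound]
\label{ThmWorst}
\begin{enumerate}
\item[(a)] For every $N\ge1$, every $\pi\in\Class_2$ and every
$\zeta$-accurate oracle, the log-mean sampler satisfies
\[
\KL(P_\delta\|Q)\le\frac{d\,L(L+4)}{16\,N}+\frac\zeta2 .
\]
\item[(b)] Suppose that $L\ge1$, and that $\eta\in(0,1]$ satisfies
$d\eta^3\ge C(L+\log(d/\zeta))$. Then for all $N\ge0$ and
$1\le M\le\exp(d\eta^2)$,
\[
\Risk_{N,M}(\Class_2,\zeta)\ge
\frac{d\,(N+1)}2\log\cosh\Big(\frac{L}{2(N+1)}\Big)-C\,dL\eta .
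\]
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{SecProofWorst}. Since
$\log\cosh x\sim x^2/2$ as $x\to0$, the two parts give
\[
\Risk_{N,M}(\Class_2,\zeta)=(1+o(1))\,\frac{dL^2}{16N}
\qquad\mbox{if}\qquad
1\ll L\ll N\ll L\Big(\frac{d}{L+\log(d/\zeta)}\Big)^{1/3}
\]
and $M$ is polynomial in $d/\zeta$. This includes the usual setting in
which $\sigma^2/\delta$ grows polynomially in $d$. In this range the
rate $dL^2/N$ of~\cite{BDDD24,RP25} is thus optimal among all
algorithms, including both logarithms. Taking $L=1$ and $N$ a small
multiple of $1/\eta$, the strong converse also recovers the
$\widetilde\Omega(d^{1/3})$ round bound of~\cite{KW26} for Gaussian
mixtures, without their near-isotropy conclusion.

\section{Proofs}

Both lower bounds follow from one converse for staircase curves. We
state it first, deduce the two theorems, and then prove it in
Section~\ref{SecProofConverse}.

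\subsection{A converse for staircases}

Fix times $0=b_0<b_1<\cdots<b_K=\Lambda$ and variances
$v_0\ge v_1\ge\cdots\ge v_K>0$. Call level $l\in\{1,\ldots,K\}$
\emph{active} if $v_l<v_{l-1}$, and define
\begin{align}
\label{EqnJ}
J_l(\lam)\defn\frac d2\log\frac{1+\lam v_{l-1}}{1+\lam v_l},
\qquad\mbox{so that}\qquad
J_l'(\lam)=\frac{\gamma_\lam(v_{l-1})-\gamma_\lam(v_l)}2
=\frac d2\int_{v_l}^{v_{l-1}}\frac{du}{(1+\lam u)^2}.
\end{align}
We require parameters $s\in(0,1/2]$ and $\mu>0$ such that
\begin{align}
\label{EqnMargin}
J_l(b_l)-J_l(b_{l-1})\ge4sJ_l(b_l)+2\mu+1
\qquad\mbox{for each active level $l$.}
\end{align}
Finally, let $\bar g(\lam)\defn\gamma_\lam(v_k)$ for
$\lam\in[b_k,b_{k+1})$, and let
$\mathsf D\defn\sum_{l}\max_{k}\{J_l(b_k)-J_l(b_{k-1})\}$.

\begin{proposition}
\label{PropConverse}
Let $g$ be admissible, with effective variance satisfying
$v(b_k)\le v_k$ for all $k$. Put $n\defn dv_0\Lambda$. Assume
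condition~\eqref{EqnMargin}, and that $n\ge\max\{2,K,1/s\}$ and
$s\mu\ge C\log(n/\zeta)$. Then there is a family of triples
$(\pi,\mhat,S)$, with $S\subseteq\R^d$, having the following properties.
\begin{enumerate}
\item[(a)] Every member satisfies $|\E\|Z\|_2^2-dv_0|\le\delta$ and
$|g_\pi(b_k)-\gamma_{b_k}(v_k)|\le\delta$ for $1\le k\le K$.
\item[(b)] For every member, $\mhat$ is $\zeta$-accurate and
$P_\delta(S)\ge1-\zeta/n$.
\item[(c)] For every $(N,M)$-sampler, some member has
$Q(S)\le\exp(-\Val_N(g)+\Err)$, where
\begin{align}
\label{EqnErr}
\Err\defn\frac12\int_0^\Lambda(\bar g-g)+\mathsf D
+2s\sum_{l=1}^KJ_l(\Lambda)+(N+1)\big\{\mu+\log(11MK)\big\}.
\end{align}
\end{enumerate}
\end{proposition}

By data processing,
$\KL(P_\delta\|Q)\ge P_\delta(S)\log\frac1{Q(S)}-\log2$. Since
$\Val_N(g)\le n/2$ by~\eqref{EqnTrivial}, the member in part (c)
satisfies
\begin{align}
\label{EqnKLLower}
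\KL(P_\delta\|Q)\ge\Val_N(g)-\Err-2 .
\end{align}

\subsection{Proof of Theorem~\ref{ThmMain}}
\label{SecProofMain}

\paragraph{Upper bound:}
Let $\{\lam_j\}$ be an optimal grid in~\eqref{EqnValue}, with steps
$\Delta_j$. Use the shifted grid $\lam_0'=0$ and
$\lam_j'=\min\{\lam_j+\eps\Lambda,\Lambda\}$ for $j\ge1$, with steps
$\Delta_j'$. Set
$\theta_j=1+\Delta_j'\{g(\lam_j)+\eps g(0)\}/d$. For
$\pi\in\Class(g,\eps)$, each non-empty step has
$e_j\le g(\lam_j)+\eps g(0)$. Lemma~\ref{LemEuler} therefore bounds the
error by $\frac d2\sum_j\log\theta_j-\frac12\int g_\pi+\zeta/2$. We
have $\Delta_0'\le\Delta_0+\eps\Lambda$ and $\Delta_j'\le\Delta_j$ for
$j\ge1$. As the logarithm is $1$-Lipschitz on $[1,\infty)$,
\[
\frac d2\sum_j\log\theta_j\le
\frac d2\sum_j\log\Big(1+\frac{\Delta_jg(\lam_j)}d\Big)+\eps n .
\]
The lower inequality in~\eqref{EqnClass} gives
$\frac12\int g_\pi\ge\frac12\int g-\eps n$. Finally, $\zeta/2\le\eps n$.

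\paragraph{Lower bound:}
Put $K\defn\lceil2/\eps\rceil$ and $\nu\defn1+n/d$. If $N\ge K$, then
$\Val_N(g)\le\eps n$ by~\eqref{EqnTrivial} and there is nothing to
prove, so assume $N<K$. Choose $v_0=v(0)$ and
\[
b_k=\frac{k\Lambda}K,\qquad
v_k=\frac{v_0}K\Big\lceil\frac{Kv(b_k)}{v_0}\Big\rceil,\qquad
s=\frac1{8K\nu^2},\qquad\mu=\frac n{16K^2\nu^2}.
\]
Condition~\eqref{EqnCondition} gives $s\mu\ge C\log(n/\zeta)\ge1$, and
hence $K\le1/s\le\mu\le n$.

Let $z_l\defn d\Lambda(v_{l-1}-v_l)/2$, so that $\sum_lz_l\le n/2$, and
$z_l\ge n/(2K)$ for each active level. By~\eqref{EqnJ}, we have
$z_l/\nu^2\le\Lambda J_l'\le z_l$ on $[0,\Lambda]$. For an active
level, it follows that
\[
J_l(b_l)-J_l(b_{l-1})-4sJ_l(b_l)\ge\frac{z_l}{K\nu^2}-\frac{z_l}{2K\nu^2}
\ge4\mu\ge2\mu+1 .
\]
So Proposition~\ref{PropConverse} applies.

We next check that its targets lie in $\Class(g,\eps)$. We have
$\delta=g(0)/n\le g(0)/K$, which with part (a) gives the moment bound.
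The map $\gamma_\lam$ is increasing and $d$-Lipschitz, so
$0\le\gamma_{b_k}(v_k)-g(b_k)\le g(0)/K$. For $\lam\in(b_{k-1},b_k]$,
part (a) and the monotonicity of $g_\pi$ now give
\[
g(b_k)-\frac{g(0)}K\le g_\pi(\lam)\le g(b_{k-1})+\frac{2g(0)}K ,
\]
where for $k=1$ we use $g_\pi(\lam)\le\E\|Z\|_2^2$. This
implies~\eqref{EqnClass}.

It remains to bound~\eqref{EqnErr}. On $[b_k,b_{k+1})$ we have
$\bar g-g\le d\{v_0/K+v(b_k)-v(b_{k+1})\}$, so the first term is at
most $n/K$. Also $\mathsf D\le n/(2K)$ and
$2s\sum_lJ_l(\Lambda)\le sn\le n/K$. The last term is at most
$K\{\mu+\eps^2n+\log(11K)\}\le C\eps n$. The claim follows
from~\eqref{EqnKLLower}. \qed

\subsection{Proof of Theorem~\ref{ThmWorst}}
\label{SecProofWorst}

By rescaling, we may take $\sigma=1$, so that $\Lambda=e^L-1$.

\paragraph{Upper bound:}
Define $\alpha(r)\defn e^rg_\pi(e^r-1)/d\ge0$, so that
$\int_0^\Lambda g_\pi=d\int_0^L\alpha$. The choice~\eqref{EqnLogMean}
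gives $\Delta_j/\theta_j=x_je^{r_j}$. Conditionally on $U$,
Lemma~\ref{LemEuler} and the bound $e_0\le d$ show that the error is at
most
\begin{align}
\label{EqnEqualizer}
\frac d2\sum_{j=0}^N\Big\{\log\theta_j-1+\frac1{\theta_j}\Big\}
+\frac d2\Big\{x_0+\sum_{j=1}^Nx_j\,\alpha(r_j)-\int_0^L\alpha\Big\}
+\frac\zeta2 .
\end{align}
Each $x_j$ is at most $L/N$, and $r_j$ is uniform on the $j$th of $N$
equal subintervals of $[0,L]$. Hence
$\E_U\sum_{j\ge1}x_j\alpha(r_j)\le\int_0^L\alpha$, and the dependence
on the target cancels. The second term in~\eqref{EqnEqualizer} thus has
mean at most $\frac d2\E x_0=dL/(4N)$.

For the first term, let $\theta=(e^x-1)/x$ and
$p\defn1/x-1/(e^x-1)\in[0,1]$. Then $1-p+pe^x=\theta$ and
$px=1-1/\theta$. Hoeffding's lemma for a Bernoulli variable gives
\[
\log\theta-1+\frac1\theta=\log(1-p+pe^x)-px\le\frac{x^2}8 .
\]
Since $\sum_jx_j^2\le L^2/N$, the first term is at most $dL^2/(16N)$.
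Convexity of KL divergence lets us average over $U$, which proves
part (a).

\paragraph{Lower bound:}
Take $v(\lam)=1/(2+\lam)$, so that $g(\lam)=d/(2(1+\lam))$. With
$x=\log\frac{1+b}{1+a}$, the definition~\eqref{EqnValue} gives
$\Gamma(a,b)=\frac d2\log\cosh(x/2)$. By convexity, equal values of $x$
are optimal, and so
\[
\Val_N(g)=\frac{d\,(N+1)}2\log\cosh\Big(\frac L{2(N+1)}\Big)
\le\frac{dL^2}{16(N+1)} .
\]
Let $K\defn\lceil L/\eta\rceil$ and $\xi\defn L/K\in[\eta/2,\eta]$. The
claim is trivial for $N\ge K$, so assume $N<K$. Choose
\[
b_k=e^{k\xi}-1,\qquad v_k=v(b_k),\qquad s=\xi/128,\qquad\mu=d\xi^2/256 .
\]
Here $n=d(e^L-1)/2$. The assumption on $\eta$ gives
$s\mu\ge C\log(n/\zeta)$ and $n\ge\max\{2,K,1/s\}$.

Substituting $w=1/u$ in~\eqref{EqnJ} yields
\[
J_l'(\lam)=\frac d2\int_{2+b_{l-1}}^{2+b_l}\frac{dw}{(w+\lam)^2}.
\]
For $\lam\le b_l$ we have $w+\lam\le2e^{l\xi}$, whence
$J_l(b_l)-J_l(b_{l-1})\ge\frac d8(1-e^{-\xi})^2\ge8\mu$. Moreover,
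$J_l(\lam)\le\frac d2\log(v_{l-1}/v_l)\le d\xi/2$ for all $\lam$, so
that $4sJ_l\le4\mu$. Thus condition~\eqref{EqnMargin} holds. The
targets of Proposition~\ref{PropConverse} lie in $\Class_2$, since
$\E\|Z\|_2^2\le d/2+\delta\le d$.

The inequality $(w+\lam)^2\ge w(1+\lam)$ gives
$J_l'(\lam)\le d\xi/(2(1+\lam))$, and so
$\mathsf D\le Kd\xi^2/2=dL\xi/2$. Next,
$\frac12\int(\bar g-g)\le\sum_l\{J_l(b_l)-J_l(b_{l-1})\}\le\mathsf D$,
and $2s\sum_lJ_l(\Lambda)\le sdL$. The last term of~\eqref{EqnErr} is
at most $CKd\eta^2$. Altogether $\Err\le CdL\eta$, and part (b) follows
from~\eqref{EqnKLLower}. \qed

\subsection{Proof of Proposition~\ref{PropConverse}}
\label{SecProofConverse}

The target will be a Gaussian mixture whose centers are the leaves of a
random tree. An active level $l$ cannot be detected at precision
$b_{l-1}$, and can be decoded at precision $b_l$. The oracle discloses
the first $k$ levels only to a query that is typical for them. A
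sampler with few rounds must therefore pass several levels at once by
luck, and we bound the probability of doing so. We write
$\beta\defn e^{-s\mu}$ throughout.

\subsubsection{The random tree}

For an active level $l$, let
$e^{H_l}\defn\lceil\exp\{(1+2s)J_l(b_{l-1})+\mu\}\rceil$. For an
inactive level, let $H_l\defn0$. By~\eqref{EqnMargin}, each active
level satisfies
\begin{align}
\label{EqnRates}
(1+2s)J_l(b_{l-1})+\mu\;\le\;H_l\;\le\;(1-2s)J_l(b_l)-\mu .
\end{align}
We abbreviate $H_{ik}\defn\sum_{l=i+1}^kH_l$ and
$J_{ik}\defn\sum_{l=i+1}^kJ_l$.

Build a tree of depth $K$ in which each node at depth $l-1$ has
$e^{H_l}$ children. Give each node at depth $l\ge1$ an independent
label with law $\Nor(0,(v_{l-1}-v_l)I)$. Let $c(u)$ be the sum of the
labels on the path from the root to $u$, and let $\Fil_k$ be the
$\sigma$-field generated by the labels of depth at most $k$. Define
\[
\pi^k\defn e^{-H_{0k}}\sum_{u\text{ at depth }k}\Nor(c(u),v_kI),
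\qquad\mbox{and}\qquad\pi\defn\pi^K .
\]
Let $m_\lam^k$ be the denoiser of $\pi^k$, and let $p_\lam^k$ be the
density of $Y_\lam$ under $\pi^k$. This density is the uniform mixture
of the densities $\varphi_\lam^k(\cdot\,;c(u))$, where
$\varphi_\lam^k(\cdot\,;c)$ is the density of
$\Nor(\lam c,\lam(1+\lam v_k)I)$. Averaging $\varphi_\lam^l$ over one
label of depth $l$ gives $\varphi_\lam^{l-1}$. We obtain the martingale
property
\begin{align}
\label{EqnMartingale}
\E\big[p_\lam^k(y)\mid\Fil_i\big]=p_\lam^i(y)
\qquad\mbox{for all $i\le k$, $\lam>0$ and $y\in\R^d$.}
\end{align}

From now on, $\PP$ and $\E$ refer to the following experiment. Draw the
tree and an independent uniform root-to-leaf path $u_0,\ldots,u_K$,
put $C_k\defn c(u_k)$, draw $Z\sim\Nor(C_K,v_KI)$, and form $Y$. We
write $\PP_\pi$ and $\E_\pi$ when conditioning on the tree.
Unconditionally, $C_0,\ldots,C_K,Z$ is a Gaussian random walk and
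$Z\sim\Nor(0,v_0I)$. Given $\Fil_k$, the vector $Z$ has law $\pi^k$, so
that $m_\lam^k(Y_\lam)=\E[Z\mid\Fil_k,Y_\lam]$.

For a fixed $\lam>0$, define
\[
\omega_k\defn e^{-H_{0k}}\varphi_\lam^k(Y_\lam;C_k),\qquad
\rho_k\defn\frac{p_\lam^k(Y_\lam)}{\omega_k}-1,\qquad
\iota_{ik}\defn\log\frac{\varphi_\lam^k(Y_\lam;C_k)}{\varphi_\lam^i(Y_\lam;C_i)} .
\]
Thus $\omega_k$ is the contribution of the true node to
$p_\lam^k(Y_\lam)$, and $\omega_k=\omega_i\,e^{\iota_{ik}-H_{ik}}$.

\begin{lemma}
\label{LemTree}
The following bounds hold for $0\le i\le k\le K$.
\begin{enumerate}
\item[(a)] $\E\exp\{\pm s(\iota_{ik}-J_{ik}(\lam))\}
\le\exp\{2s^2J_{ik}(\lam)\}$.
\item[(b)] If $\lam\ge b_k$, then $\E\min\{1,\rho_k\}\le2K\beta$.
\item[(c)] If $\lam\le b_k+1/(dv_0)$, then
$\E\,\KL(p_\lam^K\|p_\lam^k)\le2K\beta/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize $Y_\lam-\lam C_i$ and $Y_\lam-\lam C_k$ to obtain
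standard Gaussian vectors $W$ and $W'$. They have coordinatewise
correlation $r=e^{-J_{ik}/d}$, and
$\iota_{ik}-J_{ik}=\frac12\langle W-W',W+W'\rangle$. The two factors
are independent, with coordinate variances $2(1-r)$ and $2(1+r)$. The
expectation in (a) therefore equals $(1-s^2(1-r^2))^{-d/2}$. Now use
$-\log(1-x)\le2x$ for $x\in[0,1/4]$, and $1-r^2\le2J_{ik}/d$.

For the other two parts, let $\mathcal G_{l-1}$ be generated by
$\Fil_{l-1}$, the true path with its labels, and $Y_\lam$. The labels
of the depth-$l$ nodes other than $u_l$ are independent of
$\mathcal G_{l-1}$. Averaging over them gives
\begin{align}
\label{EqnOneLevel}
\E\big[p_\lam^l(Y_\lam)-\omega_l\mid\mathcal G_{l-1}\big]
\le p_\lam^{l-1}(Y_\lam).
\end{align}
Write $\iota_l\defn\iota_{l-1,l}$. An inactive level changes neither
$p_\lam^l$ nor $\omega_l$, so we need only consider active levels.

(b) For an active $l\le k$, inequality~\eqref{EqnOneLevel} reads
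$\E[\rho_l\mid\mathcal G_{l-1}]\le(1+\rho_{l-1})e^{H_l-\iota_l}$.
Splitting on the event $\{\rho_{l-1}>1\}$ and using
$\min\{1,2x\}\le2x^s$, we obtain
\[
\E\min\{1,\rho_l\}\le\E\min\{1,\rho_{l-1}\}+2\,\E e^{s(H_l-\iota_l)} .
\]
Since $\lam\ge b_l$, part (a) and~\eqref{EqnRates} bound the last
expectation by $\beta$. Iterate, starting from $\rho_0=0$.

(c) The expected divergence equals
$\sum_{l>k}\E\log\{p_\lam^l(Y_\lam)/p_\lam^{l-1}(Y_\lam)\}$. By
Jensen's inequality, the bound~\eqref{EqnOneLevel} and
$p_\lam^{l-1}(Y_\lam)\ge\omega_{l-1}$, an active term is at most
\[
\E\log\big(1+e^{\iota_l-H_l}\big)\le\frac1s\,\E e^{s(\iota_l-H_l)}
\le\frac1s\exp\big\{s(1+2s)J_l(\lam)-sH_l\big\}.
\]
Since $J_l'\le dv_0/2$, we have $J_l(\lam)\le J_l(b_{l-1})+1/2$.
By~\eqref{EqnRates}, the right-hand side is at most $2\beta/s$.
\end{proof}

\subsubsection{The oracle}

Assign to each precision $\lam\ge0$ a level: level $1$ on $[0,b_1]$,
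level $k$ on $(b_{k-1},b_k]$, and level $K$ on all of
$(b_{K-1},\infty)$. For $0\le i<k\le K$, define the thresholds
\begin{align}
\label{EqnThreshold}
\tau_{ik}\defn(1-2s)J_{ik}(b_{k-1})-H_{ik}-\mu-1 .
\end{align}
For $k\ge2$, define the $\Fil_k$-measurable test set
\[
A_k\defn\big\{y\;:\;p_{b_{k-1}}^k(y)\ge e^{\tau_{ik}}\,p_{b_{k-1}}^i(y)
\mbox{ for all $i<k$}\big\}.
\]
A sample from the target passes this test with high probability. To see
this, take $\lam=b_{k-1}$. If $\rho_i\le1$, then
$p_\lam^k(Y_\lam)\ge\omega_k\ge\frac12e^{\iota_{ik}-H_{ik}}p_\lam^i(Y_\lam)$.
By Lemma~\ref{LemTree}(a) and Markov's inequality, we have
$\iota_{ik}\ge(1-2s)J_{ik}-\mu$ except with probability $\beta$. Since
$b_{k-1}\ge b_i$, Lemma~\ref{LemTree}(b) and a union bound over $i$
give
\begin{align}
\label{EqnPass}
\PP(Y_{b_{k-1}}\notin A_k)\le3K^2\beta .
\end{align}

We extend the test to other precisions by a majority vote. For
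$\lam>b$, the law of $Y_b$ given $Y_\lam=y$ is the Brownian bridge
marginal $\Nor(by/\lam,\,b(\lam-b)I/\lam)$, whatever the target. For
$\lam$ of level $k\ge2$, let $S_\lam$ be the set of $y$ for which this
law, with $b=b_{k-1}$, gives $A_k$ mass at least $1/2$. For $\lam$ of
level $1$, let $S_\lam\defn\R^d$. The oracle and the set in the
proposition are
\begin{align}
\label{EqnOracle}
\mhat_\lam(y)\defn m_\lam^k(y)\,\mathbf 1\{y\in S_\lam\}
\quad\mbox{for $\lam$ of level $k$},\qquad\mbox{and}\qquad
S\defn\delta S_\Lambda .
\end{align}
Both $S_\lam$ and $\mhat_\lam$ are $\Fil_k$-measurable. For $\lam$ of
level $k$, Markov's inequality gives the two properties that we need:
\begin{subequations}
\begin{align}
\label{EqnComplete}
\PP_\pi(Y_\lam\notin S_\lam)&\le2\,\PP_\pi(Y_{b_{k-1}}\notin A_k)
&&\mbox{for every tree, if $k\ge2$,}\\
\label{EqnSound}
\PP(y\in S_\lam\mid\Fil_i)&\le2e^{-\tau_{ik}}
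&&\mbox{for every fixed $y$ and every $i<k$.}
\end{align}
\end{subequations}
For~\eqref{EqnSound} with $k\ge2$, the martingale
property~\eqref{EqnMartingale} shows that
$\PP(y'\in A_k\mid\Fil_i)\le e^{-\tau_{ik}}$ for every $y'$, and we
integrate this over the bridge law. For $k=1$ the bound is trivial,
because $\tau_{01}<0$.

The next lemma is proved in Appendix~\ref{AppAccuracy}.

\begin{lemma}
\label{LemAccuracy}
Under the assumptions of Proposition~\ref{PropConverse},
\begin{subequations}
\begin{align}
\label{EqnAccOracle}
\E\Big[\sup_{\lam\ge0}\E_\pi\|\mhat_\lam(Y_\lam)-m_\lam^K(Y_\lam)\|_2^2\Big]
&\le C\delta n^4\beta^{1/2},\\
\label{EqnAccCurve}
\E\big|\E_\pi\|Z\|_2^2-dv_0\big|
+\sum_{k=1}^K\E\big|g_\pi(b_k)-\gamma_{b_k}(v_k)\big|
&\le C\delta n^3\beta^{1/4}.
\end{align}
\end{subequations}
\end{lemma}

Call a tree \emph{good} if its triple $(\pi,\mhat,S)$ has properties
(a) and (b) of the proposition. By assumption, $\beta$ is at most a
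large power of $\zeta/n$. Lemma~\ref{LemAccuracy}, the
bounds~\eqref{EqnPass} and~\eqref{EqnComplete}, and Markov's inequality
show that the tree is good with probability at least $1/2$. Our family
consists of the good trees.

\subsubsection{The price of skipping levels}

Fix an $(N,M)$-sampler and condition on its seed. We regard its output
$\widehat X$ as the single query $(\Lambda,\widehat X/\delta)$ of an
extra round $N+1$. Call a query $(\lam,y)$ a \emph{hit} if
$y\in S_\lam$. Let $\ell_r$ be the largest level of a hit in rounds
$1,\ldots,r$, with the value $0$ if there is none. If
$\widehat X\in S$, then $\ell_{N+1}=K$.

Let $\mathcal O_i$ be the oracle that agrees with $\mhat$ at levels at
most $i$ and returns zero at higher levels. The entire run of the
sampler with $\mathcal O_i$ is $\Fil_i$-measurable. For $i<k$, let
$E(i,k,r)$ be the event that some query in round $r$ of this run is a
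hit of level $k$. This event belongs to $\Fil_k$. Applying~\eqref{EqnSound}
to each of the at most $M$ queries gives
\begin{align}
\label{EqnHit}
\PP\big(E(i,k,r)\mid\Fil_i\big)\le2Me^{-\tau_{ik}} .
\end{align}

Now suppose that $\ell_{r-1}=i$ and $\ell_r=k>i$ in the true run. Every
query of level above $i$ in the first $r-1$ rounds was answered by
zero. By induction on the rounds, the true run and the run with
$\mathcal O_i$ ask the same queries up to and including round $r$.
Hence $E(i,k,r)$ occurs.

There are at most $(K+1)^N$ sequences $(\ell_1,\ldots,\ell_{N+1})$ that
end in $K$. Fix one of them. Let $r_1<\cdots<r_p$ be the rounds in
which it increases, and let $0=k_0<k_1<\cdots<k_p=K$ be its successive
values, so that $p\le N+1$. If this sequence occurs, then so do all the
events $E(k_{j-1},k_j,r_j)$. Conditioning in turn on
$\Fil_{k_{p-1}},\ldots,\Fil_{k_0}$ and using~\eqref{EqnHit}, we bound
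its probability by
\begin{align}
\label{EqnPath}
(2M)^{N+1}\exp\Big(-\sum_{j=1}^p\tau_{k_{j-1}k_j}\Big).
\end{align}

It remains to recognize this exponent as an Euler cost. For $i<k$,
equations~\eqref{EqnJ} and~\eqref{EqnGammaInt} and the assumption
$v_i\ge v(b_i)$ give
\begin{align}
\label{EqnKey}
\sum_{l=i+1}^k\big\{J_l(b_k)-J_l(b_l)\big\}
=\frac12\int_{b_i}^{b_k}\big\{\gamma_\lam(v_i)-\bar g(\lam)\big\}\,d\lam
\ge\Gamma(b_i,b_k)-\frac12\int_{b_i}^{b_k}(\bar g-g).
\end{align}
In the definition~\eqref{EqnThreshold} we have $H_l\le J_l(b_l)$ for
every $l$. Replacing the argument $b_{k_j-1}$ by $b_{k_j}$ changes the
sum over all levels by at most $\mathsf D$. Therefore
\[
\sum_{j=1}^p\tau_{k_{j-1}k_j}\ge
\sum_{j=1}^p\Gamma(b_{k_{j-1}},b_{k_j})-\frac12\int_0^\Lambda(\bar g-g)
-\mathsf D-2s\sum_{l=1}^KJ_l(\Lambda)-(N+1)(\mu+1).
\]
The points $b_{k_j}$ form a grid with at most $N+1$ steps, so the first
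sum on the right is at least $\Val_N(g)$.

Sum the bound~\eqref{EqnPath} over all sequences and average over the
seed. Since $2(K+1)^N(2eM)^{N+1}\le(11MK)^{N+1}$, we obtain
\[
\E[Q(S)]\le\tfrac12\exp(-\Val_N(g)+\Err).
\]
The tree is good with probability at least $1/2$, so some good tree
satisfies the bound in part (c). \qed

\paragraph{Richer oracles:}
The last argument used only two features of the oracle: a miss receives
a fixed answer, and a hit of level $k$ receives an $\Fil_k$-measurable
answer. The lower bounds thus remain true if a hit returns the whole
measure $\pi^k$, and with it the log-density $\log p_\lam^k$ and all of
its derivatives.

\appendix

\section{Proof of Lemma~\ref{LemAccuracy}}
\label{AppAccuracy}

Put $\varrho\defn dv_0=\delta n$. Since $Z\sim\Nor(0,v_0I)$ under
$\PP$, we have $\E\|Z\|_2^4\le3\varrho^2$ and
$\E\|Z\|_2^6\le15\varrho^3$. By Jensen's inequality, the same bounds
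hold for any conditional expectation of $Z$.

\subsection{Undetectable levels do not affect the denoiser}

Fix $1\le k\le K$. Define
$D_\lam\defn m_\lam^K(Y_\lam)-m_\lam^k(Y_\lam)$ and
$G_k(\lam)\defn\E_\pi\|D_\lam\|_2^2$. We claim that
\begin{align}
\label{EqnSupG}
\E\sup_{\lam\le b_k}G_k(\lam)\le C\varrho\,n^2\beta^{1/2}.
\end{align}
Let $b'\defn b_k+1/\varrho\le2\Lambda$. The mismatched estimation
identity~\cite{Ver10} states that
$\int_0^{b'}G_k=2\KL(p_{b'}^K\|p_{b'}^k)$. (It follows from Girsanov's
theorem, since the likelihood ratio of the path depends only on its
endpoint.) By Lemma~\ref{LemTree}(c) and the bounds $K\le n$ and
$1/s\le n$,
\begin{align}
\label{EqnIntG}
\E\int_0^{b'}G_k(\lam)\,d\lam\le4n^2\beta .
\end{align}

To pass from the integral to the supremum, fix the tree, and let
$\Sigma_\lam^k$ be the posterior covariance under $\pi^k$, evaluated at
$Y_\lam$. Under $\PP_\pi$ we have
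$dY_\lam=m_\lam^K\,d\lam+dW_\lam$ for a Brownian motion $W$. It\^o's
formula gives
$d\,m_\lam^k(Y_\lam)=\Sigma_\lam^k(dY_\lam-m_\lam^k\,d\lam)$, and hence
\[
dD_\lam=-\Sigma_\lam^kD_\lam\,d\lam+(\Sigma_\lam^K-\Sigma_\lam^k)\,dW_\lam .
\]
Each $\pi^k$ is a finite mixture of Gaussians with a common covariance.
Its posterior covariance is therefore bounded and its denoiser grows at
most linearly, so the stochastic integrals have mean zero. It follows
that
\[
G_k'(\lam)=\E_\pi\|\Sigma_\lam^K-\Sigma_\lam^k\|_F^2
-2\,\E_\pi\langle D_\lam,\Sigma_\lam^kD_\lam\rangle
\ge-2\,\E_\pi\big[\tr\Sigma_\lam^k\;\|D_\lam\|_2^2\big].
\]
Integrate this inequality from $\lam\le b_k$ to an endpoint in
$[b_k,b']$, and average over the endpoint. This yields
\[
\sup_{\lam\le b_k}G_k(\lam)\le\varrho\int_0^{b'}G_k
+2\int_0^{b'}\E_\pi\big[\tr\Sigma_\lam^k\;\|D_\lam\|_2^2\big]\,d\lam .
\]
Now average over the tree. Since
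$\tr\Sigma_\lam^k\le\E[\|Z\|_2^2\mid\Fil_k,Y_\lam]$, H\"older's
inequality gives
$\E[(\tr\Sigma_\lam^k)^2\|D_\lam\|_2^2]\le4\,\E\|Z\|_2^6\le60\varrho^3$.
By the Cauchy--Schwarz inequality and~\eqref{EqnIntG}, the second term
has mean at most
$2(2\Lambda\cdot60\varrho^3\cdot4n^2\beta)^{1/2}\le C\varrho n^{3/2}\beta^{1/2}$.
The first has mean at most $4\varrho n^2\beta$. This
proves~\eqref{EqnSupG}.

\subsection{Proof of the bound~\eqref{EqnAccOracle}}

Let $\lam$ have level $k$. On $S_\lam$, the oracle's error contributes
at most $G_k(\lam)$. This vanishes if $k=K$, and is controlled
by~\eqref{EqnSupG} otherwise. The complement of $S_\lam$ is empty if
$k=1$. For $k\ge2$, inequality~\eqref{EqnComplete} bounds its
contribution by
\[
\E_\pi\big[\|m_\lam^K(Y_\lam)\|_2^2\,\mathbf 1\{Y_\lam\notin S_\lam\}\big]
\le\big(2\,\E_\pi\|Z\|_2^4\;\PP_\pi(Y_{b_{k-1}}\notin A_k)\big)^{1/2}.
\]
The right-hand side depends on $\lam$ only through its level. By the
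Cauchy--Schwarz inequality and~\eqref{EqnPass}, its mean is at most
$5\varrho K\beta^{1/2}$. Summing both contributions over the $K\le n$
levels gives the claim.

\subsection{Proof of the bound~\eqref{EqnAccCurve}}

For $0\le k\le K$, the variable $T_k\defn\E_\pi\|Z-C_k\|_2^2$ has mean
$dv_k$. It is deterministic if no level after $k$ is active. Otherwise,
let $l$ be the first active level after $k$, and draw two independent
paths in the same tree. They share their node at depth $l$ with
probability at most $e^{-H_l}\le e^{-\mu}\le\beta$. When they do not,
the two copies of $Z-C_k$ are independent. Hence
\begin{align}
\label{EqnVarT}
\operatorname{Var}(T_k)\le\beta\,\E\|Z-C_k\|_2^4\le3\beta\varrho^2 .
\end{align}
The case $k=0$ bounds the first term of~\eqref{EqnAccCurve}.

Now let $k\ge1$ and $\lam=b_k$. An estimator that is told the node
$u_k$ would use
\[
F\defn\E[Z\mid\Fil_k,u_k,Y_\lam]=\frac{C_k+v_kY_\lam}{1+\lam v_k},
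\qquad\mbox{for which}\qquad
\E_\pi\|Z-F\|_2^2=\frac{T_k+d\lam v_k^2}{(1+\lam v_k)^2}.
\]
The last quantity differs from $\gamma_\lam(v_k)$ by at most
$|T_k-dv_k|$.

Let $u'$ be a conditionally independent copy of $u_k$ given
$(\Fil_k,Y_\lam)$, and let $F'$ be the corresponding copy of $F$. By
Lemma~\ref{LemTree}(b), we have
$\PP(u'\ne u_k)=\E[\rho_k/(1+\rho_k)]\le2K\beta$. Since
$m_\lam^k(Y_\lam)=\E[F\mid\Fil_k,Y_\lam]$,
\[
\E\|F-m_\lam^k(Y_\lam)\|_2^2\le\E\|F-F'\|_2^2
\le\big(2K\beta\cdot16\,\E\|F\|_2^4\big)^{1/2}\le C\varrho\,(K\beta)^{1/2}.
\]
Combining with~\eqref{EqnSupG} gives
$\E\|F-m_\lam^K(Y_\lam)\|_2^2\le C\varrho n^2\beta^{1/2}$. Both $F$ and
$m_\lam^K(Y_\lam)$ estimate $Z$ with mean-squared error at most
$\varrho$ under $\PP$. The Cauchy--Schwarz inequality therefore yields
\[
\E\big|g_\pi(\lam)-\E_\pi\|Z-F\|_2^2\big|
\le2\varrho^{1/2}\big(\E\|F-m_\lam^K(Y_\lam)\|_2^2\big)^{1/2}
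\le C\varrho\,n\beta^{1/4}.
\]
Adding the error from~\eqref{EqnVarT} and summing over $k$ completes
the proof. \qed

\section{Proof of Corollary~\ref{CorDGC}}
\label{AppDGC}

Let $f\defn-g'-g^2/d\ge0$. Then $f/n$ converges uniformly to
$f_\star\defn-g_\star'-\kappa g_\star^2$, and so
\[
\frac{\Spread^\circ}n\to\frac{A^2}2,\qquad\mbox{where }
A\defn\int_0^\Lambda\sqrt{f_\star}>0 .
\]
When $\kappa=0$, the ratio $\Spread/n$ has the same limit. Since
$\eps n=o(n/N)$, Theorem~\ref{ThmMain} reduces the claim to showing
that $N\Val_N(g)/n\to A^2/4$.

Put $w\defn1/v$, so that $g=d/(\lam+w)$ and $f=d\,w'/(\lam+w)^2$. Write
the integrand of~\eqref{EqnGammaInt} as
$\int_a^\lam d\,w'(u)/(\lam+w(u))^2\,du$ and exchange the two
integrals. This gives
\begin{align}
\label{EqnKernel}
\Gamma(a,b)=\frac12\int_a^bf(u)\,
\frac{b-u}{1+(b-u)/(u+w(u))}\,du .
\end{align}
Here $w\ge w(0)=\Lambda d/n$, which is bounded away from zero along the
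sequence.

For the upper bound, fix $\xi>0$, and choose the grid that splits
$\int\sqrt{f_\star+\xi}$ into $N+1$ equal parts. Its mesh tends to
zero, and~\eqref{EqnKernel} gives
$\Gamma(a,b)\le\frac14(b-a)^2\max_{[a,b]}f$. By uniform continuity,
\[
\limsup\frac{N\Val_N(g)}n\le
\frac14\Big(\int_0^\Lambda\sqrt{f_\star+\xi}\Big)^2 .
\]
Now let $\xi\to0$.

For the lower bound, the kernel in~\eqref{EqnKernel} is increasing in
$b$, so adding grid points never increases the cost. Fix an integer
$R$, and add the multiples of $\Lambda/R$ to an optimal grid. There are
then at most $N+R$ steps, and each satisfies
\[
\Gamma(a,b)\ge\frac{(b-a)^2\min_{[a,b]}f}{4\,\{1+\Lambda/(Rw(0))\}} .
\]
Let $A_R$ be the lower Riemann sum of $\sqrt{f/n}$ on the $R$ equal
subintervals. The Cauchy--Schwarz inequality gives
\[
\frac{\Val_N(g)}n\ge\frac{A_R^2}{4(N+R)\,\{1+\Lambda/(Rw(0))\}} .
\]
Taking the limit along the sequence and then letting $R\to\infty$
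shows that $\liminf N\Val_N(g)/n\ge A^2/4$. \qed

\end{document}
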